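\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title{Spectral rigidity of monotone zonal potentials\\ on the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Guillemin asserts that a Schr\"odinger operator $-\Delta+V$ on the round sphere $\Sp^n$, $n\geq2$, has no isospectral deformations other than rotations. We first prove it for all smooth, even, zonal potentials of single well type, in every dimension and whatever their size. No symmetry or smoothness is required of the deformation: any bounded real potential which has the spectrum of $V$ and is close to $V$ in $L^2$ is a rotation of $V$. We then show that every sufficiently small multiple of such a potential is determined by its spectrum, up to rotation, among all bounded real potentials.
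\end{abstract}

\section{Introduction}

\subsection{Zonal potentials and the rigidity problem}

We are concerned with the inverse spectral problem for the operators
\[ H_W=-\Delta+W \]
on the unit sphere $\Sp^n=\{x=(x_0,x')\in\R\times\R^n,\ |x|=1\}$, where $n\geq2$. By a \emph{potential} we always mean a real function $W\in L^\infty(\Sp^n)$. The sphere carries its invariant probability measure, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ denote $L^2$ norms and inner products.

Two potentials are \emph{isospectral} if the corresponding operators have the same eigenvalues with the same multiplicities. A potential $V$ is isospectral to its \emph{rotations} $V\circ O$, $O\in SO(n+1)$.

\begin{defi}
A potential $V$ is \textbf{spectrally rigid} if every path of potentials isospectral to $V$, starting at $V$ and continuous in the sense of distributions, consists of rotations of $V$. It is \textbf{spectrally determined} if every potential isospectral to $V$ is a rotation of $V$.
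\end{defi}

Guillemin's rigidity conjecture (see \cite{Gu81,Gur90}) is the statement that smooth potentials on $\Sp^n$ admit no non-trivial isospectral deformation. We shall consider it for the even zonal potentials:
\begin{equation}\label{Z} V(x)=v(x_0^2),\qquad v\in C^\infty([0,1],\R). \tag{Z}\end{equation}
Along a great circle $\gamma$ one has $x_0=\sqrt s\cos\tau$, where $\tau$ is a suitable arc length parameter and $s=s(\gamma)=\max_\gamma x_0^2$. The mean value of $V$ on $\gamma$ is therefore:
\[ F(s)=\frac1{2\pi}\int_0^{2\pi}v(s\cos^2\tau)\dd\tau. \]
Our only other assumption is that this mean value is strictly monotone:
\begin{equation}\label{M} F'(s)\neq0\quad\text{for all }s\in[0,1]. \tag{M}\end{equation}
Condition \eqref{M} defines an open cone in the space of even zonal potentials. It holds as soon as $v'$ does not change sign and $v'(0)\neq0$. In other words, it holds whenever $V$ or $-V$ is a \emph{single well} with a non-degenerate bottom along the equator.

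The problem is thus the following: \emph{can such a potential be deformed, possibly losing all its symmetries, without any eigenvalue moving?}

\subsection{Main results and outline of the proof}

Our first result shows that it cannot.

\begin{thm}\label{thm:rigid}
Let $n\geq2$ and let $V$ satisfy \eqref{Z} and \eqref{M}. There is $\delta>0$ such that every potential $W$ which is isospectral to $V$ and satisfies $\|W-V\|<\delta$ is a rotation of $V$. Consequently, $V$ is spectrally rigid.
\end{thm}

Note that $\delta$ does not depend on $\|W\|_\infty$. At weak coupling the closeness assumption can be dropped altogether.

\begin{thm}\label{thm:determined}
Let $n\geq2$ and let $V$ satisfy \eqref{Z} and \eqref{M}. There is $\varepsilon_0>0$ such that $\varepsilon V$ is spectrally determined for $0<|\varepsilon|<\varepsilon_0$.
\end{thm}

\begin{rema}
These results cannot be obtained by linearisation. Barring accidental degeneracies in the spectrum of $H_V$, every eigenvalue of $H_{V+rf}$ is stationary at $r=0$ as soon as $f$ is odd in $x_0$ or odd in $x'$. The space of first order isospectral deformations is thus infinite dimensional, and rigidity is a second order effect.
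\end{rema}

\begin{rema}
We do not prove Guillemin's conjecture for general potentials, nor for zonal potentials which are not even or violate \eqref{M}. We also do not know whether the smallness of $\varepsilon$ is needed in Theorem~\ref{thm:determined}.
\end{rema}

Let $R$ denote the operator of averaging over great circles, and let $w=W-V$. The proof goes as follows.
\begin{itemize}
\item \textbf{Step 1}: The spectrum determines $\|W\|$ and the distribution of $RW$. Under \eqref{M}, these invariants can be combined into a functional having a critical point at $V$. It follows that a limit of normalised differences $w/\|w\|$ is a non-zero function on which the Hessian $Q$ of this functional is non-positive.
\item \textbf{Step 2}: We show that $Q$ is non-negative on functions which are odd in $x_0$ or in $x'$, and that it vanishes there only on infinitesimal rotations of $V$. After separation of variables, the angular momentum $1$ is treated by a ground state representation. The higher ones are reduced to it by explicit transformation operators, which turn out to be strict contractions.
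\item \textbf{Step 3}: The remaining directions are seen at first order by the individual eigenvalues, because products of eigenfunctions are complete among them. This gives Theorem~\ref{thm:rigid}. At weak coupling, Step 1 and a single eigenvalue of the first excited cluster give Theorem~\ref{thm:determined}.
\end{itemize}

\subsection{Comments on earlier work}

On the circle, isospectral sets are tori, in general of infinite dimension \cite{MT76}, so the restriction $n\geq2$ is essential. Reality matters too, since there are many complex potentials on $\Sp^n$ isospectral to zero \cite{GU83}. Non-congruent real isospectral potentials exist for certain non-round metrics on spheres \cite{GS03}.

On the round sphere, the eigenvalues of $H_W$ form clusters whose limiting distribution was found by Weinstein \cite{We77}; see also \cite{Gu78,Wi79}. Guillemin \cite{Gu81} applied the resulting band invariants to the inverse problem on $\Sp^2$ and obtained positive results for special potentials of low degree.

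The closest works to ours are those of Gurarie \cite{Gur88,Gur90}. He computed the asymptotic expansion of the eigenvalues of zonal potentials, and deduced inverse results and a local rigidity theorem for them. These expansions rest on separation of variables and apply to operators known to be zonal. In our theorems, the symmetry of the competing potential is part of the conclusion. We are not aware of an earlier explicit infinite dimensional family of potentials on $\Sp^n$ for which this was known.

Symmetry is also assumed of both objects in the results on surfaces of revolution \cite{Ze98,DMS16}. On the other hand, Datchev, Hezari and Ventura \cite{DHV11} determine monotone radial potentials on $\R^n$ among non-radial ones, and related results for perturbed harmonic oscillators are given in \cite{GUW12}. These two papers use the spectrum of a semiclassical family of operators, whereas we are given the spectrum of one operator.

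Several of our tools are classical. Step 1 is modelled on Arnold's energy--Casimir method in hydrodynamics \cite{Ar66}. Step 2 uses the circular harmonic decomposition of Cormack \cite{Co63} and the ground state representation of fractional Sobolev norms, as in \cite{FS08}. The completeness statement of Step 3 is a linearised form of Borg's theorem \cite{Bo46}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} establishes the two spectral invariants for bounded potentials and derives a quadratic identity from them. Section~\ref{sec:second} contains the study of the Hessian and the completeness of products of eigenfunctions. The two theorems are proved in Section~\ref{sec:inverse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Averages over great circles}

Let $\cG$ be the set of great circles, with its invariant probability measure, and let $Rf(\gamma)$ be the mean of $f$ on $\gamma$. The operator $R:L^2(\Sp^n)\to L^2(\cG)$ is a contraction, commutes with isometries and annihilates the functions which are odd under $x\mapsto-x$. Its adjoint $R^*$ averages over the circles through a given point. The kernel of $R^*R$ is a multiple of $(\sin d(x,y))^{1-n}$, which is an integrable function of the distance. Hence $R$ is \emph{compact}.

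For $a>0$ we shall use the Abel operator:
\[ M_ah(y)=\frac1{B(a,\frac12)}\int_0^1h(yr)\,r^{a-1}(1-r)^{-\frac12}\dd r,\qquad y\in[0,1]. \]

\begin{lemm}\label{lem:abel}
\begin{enumerate}
\item $M_a$ is a bijection of $C^\infty([0,1])$, with inverse $(1+a^{-1}y\partial_y)M_{a+1/2}$.
\item For every $\chi\in C^\infty([0,1])$ there is $g_\chi\in C^\infty([0,1])$ such that:
\[ R^*\big(g_\chi(s)\big)=\chi(x_0^2),\qquad \|g_\chi\|_{C^1}\leq C_n\|\chi\|_{C^2}. \]
If $\chi$ is the identity, then $g_\chi'=\frac n{n-1}$.
\end{enumerate}
\end{lemm}

\begin{proof}
In terms of Pochhammer symbols, $M_ay^k=\frac{(a)_k}{(a+1/2)_k}y^k$, so that $M_aM_{a+1/2}\,y^k=\frac a{a+k}y^k$. This proves the inversion formula on polynomials. It extends by density, since $M_a$ is bounded on each $C^k([0,1])$.

Consider the great circle through $x$ with unit tangent $\xi$, and let $\zeta$ be the component of $\xi$ along the meridian. Then $s=x_0^2+(1-x_0^2)\zeta^2$, that is, $1-s=(1-x_0^2)(1-\zeta^2)$. When $\xi$ is uniformly distributed, $1-\zeta^2$ has the beta distribution with parameters $(\frac{n-1}2,\frac12)$. Thus:
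\[ R^*\big(h(1-s)\big)=(M_{\frac{n-1}2}h)(1-x_0^2), \]
and the second point follows from the first.
\end{proof}

\subsection{Two spectral invariants of a bounded potential}

Let $P_\ell$ be the orthogonal projector onto the spherical harmonics of degree $\ell$ on $\Sp^n$, and $d_\ell$ its rank. For large $\ell$, the operator $H_W$ has exactly $d_\ell$ eigenvalues of the form $\ell(\ell+n-1)+\mu_{\ell,i}$ with $|\mu_{\ell,i}|\leq\|W\|_\infty$. Weinstein's theorem \cite{We77} states that, for smooth $W$ and continuous $\varphi$:
\begin{equation}\label{eq:weinstein}
\lim_{\ell\to\infty}\frac1{d_\ell}\sum_{i=1}^{d_\ell}\varphi(\mu_{\ell,i})=\int_\cG\varphi(RW).
\end{equation}
The next lemma is well known for smooth potentials. We include the argument for bounded ones (see \cite{Sm19} for a finer study of their heat trace).

\begin{lemm}\label{lem:invariants}
If two potentials $V$ and $W$ are isospectral, then:
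\begin{equation}\label{I}
\|W\|=\|V\|,\qquad RW\text{ and }RV\text{ have the same distribution on }\cG. \tag{I}
\end{equation}
\end{lemm}

\begin{proof}
Let $p_t(x,y)$ be the heat kernel of the sphere and $Z(t)=\tr e^{t\Delta}=p_t(x,x)$. The Dyson series and H\"older's inequality for Schatten norms give, as $t\to0$:
\[ \frac{\tr e^{-tH_W}}{Z(t)}=1-t\!\int\! W+\frac{t^2}2\int_0^1\!\!\iint W(x)W(y)\frac{p_{rt}(x,y)\,p_{(1-r)t}(x,y)}{Z(t)}\dd x\dd y\dd r+O(t^3). \]
For $0<r<1$, the quotient in the last integral is a symmetric Markov kernel which concentrates on the diagonal as $t\to0$. The inner double integral is therefore bounded by $\|W\|^2$ and tends to $\|W\|^2$. So the spectrum determines $\|W\|$.

It remains to extend \eqref{eq:weinstein} to bounded $W$, and it is enough to do so when $\varphi$ is $1$-Lipschitz. Let $T_\ell(W)$ be the operator $P_\ell WP_\ell$ on the range of $P_\ell$. The eigenvalue $\ell(\ell+n-1)$ is at distance at least $2\ell$ from the rest of the spectrum of $-\Delta$. By first order perturbation theory, the $\mu_{\ell,i}$ are then the eigenvalues of $T_\ell(W)$ up to $O(\|W\|_\infty^2/\ell)$. Hence the average in \eqref{eq:weinstein} may be replaced by $d_\ell^{-1}\tr\varphi(T_\ell(W))$.

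For any potential $U$ we have $\|T_\ell(U)\|_{HS}^2\leq\tr(P_\ell U^2)=d_\ell\|U\|^2$. By the Hoffman--Wielandt inequality, $d_\ell^{-1}\tr\varphi(T_\ell(W))$ is thus a $1$-Lipschitz function of $W$ for the $L^2$ norm. So is $\int_\cG\varphi(RW)$, and we conclude by density of smooth potentials.
\end{proof}

Observe that \eqref{I} is preserved if $W$ is rotated, or if $V$ and $W$ are multiplied by the same constant.

\subsection{A quadratic identity}

From now on $V$ satisfies \eqref{Z} and \eqref{M}. Then $RV=F(s)$, and $F$ is a diffeomorphism of $[0,1]$ onto an interval $J$. For a real $\chi\in C^\infty([0,1])$, let $G_\chi\in C^\infty(J)$ be a primitive of $g_\chi\circ F^{-1}$. By Lemma~\ref{lem:abel}:
\begin{equation}\label{eq:EL}
\chi(x_0^2)=R^*\big(G_\chi'(RV)\big),\qquad G_\chi''\circ F=\frac{g_\chi'}{F'}.
\end{equation}

\begin{prop}\label{prop:quadratic}
Let $W$ be a potential satisfying \eqref{I}, and let $w=W-V$. Then:
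\begin{equation}\label{eq:main}
\|w\|^2=2\int_\cG(Rw)^2\int_0^1(1-r)\,G_v''(RV+rRw)\dd r.
\end{equation}
Moreover, there is a constant $C$, depending only on $V$, such that for all real $\chi\in C^\infty([0,1])$:
\begin{equation}\label{eq:bounds}
\|w\|\leq C\|Rw\|,\qquad |\langle w,\chi(x_0^2)\rangle|\leq C\|\chi\|_{C^2}\|Rw\|^2,\qquad \|Rw\|^2\leq C|\langle w,x_0^2\rangle|.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{I}, $RW$ takes its values in $J$ almost everywhere, and $\int_\cG G_\chi(RW)=\int_\cG G_\chi(RV)$. Taylor's formula and \eqref{eq:EL} turn this equality into:
\begin{equation}\label{eq:taylor}
\langle w,\chi(x_0^2)\rangle=-\int_\cG(Rw)^2\int_0^1(1-r)\,G_\chi''(RV+rRw)\dd r.
\end{equation}
The equality $\|W\|=\|V\|$ reads $\|w\|^2=-2\langle w,V\rangle$. Taking $\chi=v$ gives \eqref{eq:main} and the first bound. The second bound follows from $\|G_\chi''\|_\infty\leq C\|\chi\|_{C^2}$. Finally, when $\chi$ is the identity, $G_\chi''\circ F=\frac n{(n-1)F'}$ has constant sign and is bounded away from zero, which gives the third bound.
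\end{proof}

\section{The Hessian and the products of eigenfunctions}\label{sec:second}

Identity \eqref{eq:main} leads us to the bounded quadratic form on real $L^2(\Sp^n)$:
\[ Q(f)=\|f\|^2-\int_\cG\beta\,(Rf)^2,\qquad \beta=G_v''(RV). \]
The weight $\beta$ is a smooth function of $s$, and we make no assumption on its sign. The infinitesimal rotations of $V$ form the space:
\[ \cT=\big\{x_0\,(a\cdot x')\,v'(x_0^2),\ a\in\R^n\big\}. \]
The equation $V=R^*(G_v'(RV))$ is also satisfied by all rotations of $V$. Differentiating it, we get $f=R^*(\beta Rf)$ for $f\in\cT$. In terms of the bilinear form associated with $Q$:
\begin{equation}\label{eq:zeromode}
Q(f,\cdot)=0\quad\text{for all }f\in\cT.
\end{equation}

We split $L^2(\Sp^n)$ into the four subspaces $L^2_{\pm\pm}$, the first sign being the parity in $x_0$ and the second the parity in $x'$. They are orthogonal for $Q$. On $L^2_{+-}$ and $L^2_{-+}$ the operator $R$ vanishes, so that $Q(f)=\|f\|^2$ there. Sections~\ref{sec:sep} to \ref{sec:higher} are devoted to the following result, and Section~\ref{sec:complete} deals with $L^2_{++}$.

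\begin{prop}\label{prop:positive}
If $f\in L^2_{--}$, then $Q(f)\geq0$, with equality only if $f\in\cT$.
\end{prop}

\subsection{Separation of variables}\label{sec:sep}

Write $x=(t,\omega)/\sqrt{1+t^2}$, with $t\in\R$ and $\omega\in\Sp^{n-1}$. The measure of $\Sp^n$ is $c_n(1+t^2)^{-\frac{n+1}2}\dd t\dd\omega$, where $\mathrm d\omega$ is a probability measure. Set:
\[ \kappa(t)=2c_n(1+t^2)^{\frac{3-n}2},\qquad \cK=L^2\big((0,\infty),\kappa\dd t\big). \]
Since $\kappa(t)/t=2c_n\sqrt{1+t^{-2}}\,(1+t^2)^{1-\frac n2}$ and $n\geq2$, we have:
\begin{equation}\label{eq:sigma}
\sigma(t):=-\frac{\mathrm d}{\mathrm dt}\Big(\frac{\kappa(t)}t\Big)>0\quad\text{for all }t>0.
\end{equation}

Let $\cH_k$ be the space of real spherical harmonics of degree $k$ on $\Sp^{n-1}$. The space $L^2_{--}$ is the closed span of the functions:
\begin{equation}\label{eq:separated}
f=(1+t^2)\,\psi(t)\,Y(\omega),\qquad Y\in\cH_k,\ \|Y\|=1,\ k\text{ odd},
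\end{equation}
where $\psi\in\cK$ is extended to $\R$ as an odd function. For these, $\|f\|=\|\psi\|_\cK$. The form $Q$ is $O(n)$-invariant, and the $\cH_k$ are absolutely irreducible and pairwise inequivalent. By Schur's lemma, $Q$ is diagonal with respect to an orthonormal basis of harmonics $Y$, and $Q(f)=Q_k(\psi)$ depends only on $k$ and $\psi$.

Almost every great circle can be parametrised as:
\[ \varphi\longmapsto\big(p\cos\varphi,\ \omega\cos\varphi+\omega'\sin\varphi\big)\in\R\times\Sp^{n-1}, \]
where $p>0$ and $(\omega,\omega')$ is an orthonormal pair in $\R^n$. Here $s=p^2/(1+p^2)$, and the arc length element is $\sqrt{1+p^2}\,(1+p^2\cos^2\varphi)^{-1}\mathrm d\varphi$. The measure of $\cG$ is the image of the product of a probability measure $\nu$ in the variable $p$ and of the invariant probability measure on pairs. Let us expand:
\[ Y(\omega\cos\varphi+\omega'\sin\varphi)=\sum_{m=1,3,\dots,k}\big(A_m\cos m\varphi+B_m\sin m\varphi\big), \]
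where $A_m,B_m$ are continuous functions of the pair. For $f$ as in \eqref{eq:separated}, we obtain:
\[ Rf=\sqrt{1+p^2}\sum_mA_m\,R_m\psi(p),\qquad R_m\psi(p)=\frac2\pi\int_0^{\frac\pi2}\psi(p\cos\varphi)\cos m\varphi\dd\varphi. \]
By Minkowski's inequality, $R_m$ is bounded on $L^2(0,b)$ for every $b>0$.

Rotating the pair by an angle $\alpha$ in its own plane preserves the measure and replaces $A_m$ by $A_m\cos m\alpha+B_m\sin m\alpha$. Averaging over $\alpha$ shows that the $A_m$ are mutually orthogonal. As $\sum A_m=Y(\omega)$, the numbers $c_{k,m}=\|A_m\|^2$ add up to $1$. Therefore:
\begin{equation}\label{eq:Qk}
Q_k=\sum_{m=1,3,\dots,k}c_{k,m}\,q_m,\qquad q_m(\psi)=\|\psi\|_\cK^2-\int_0^\infty\beta\,(R_m\psi)^2(1+p^2)\dd\nu(p).
\end{equation}
We may take for $Y$ a multiple of $\Re(\omega_1+i\omega_2)^k$. Then $A_k$ does not vanish at the pair formed by the first two basis vectors, so that:
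\begin{equation}\label{eq:ckk} c_{k,k}>0. \end{equation}
Together with $\|Rf\|\leq\|f\|$, this also shows that each $q_m$ is a bounded form on $\cK$.

\subsection{The basic case $m=1$}

We begin with a Plancherel formula. If $u$ is a function on $(0,\infty)$ and $b>0$, we set $u^b(y)=u(\sqrt{b^2-y^2})$ for $|y|<b$, and $u^b(y)=0$ otherwise.

\begin{lemm}\label{lem:plancherel}
Let $\psi\in\cK$ and $u(p)=p\,R_1\psi(p)$. For every $b>0$:
\[ \int_0^b\psi(t)^2\,t\dd t=\frac18\iint_{\R^2}\frac{(u^b(y)-u^b(z))^2}{(y-z)^2}\dd y\dd z. \]
In particular, $R_1$ is injective.
\end{lemm}

\begin{proof}
Consider the radial function $\Phi(X)=\psi^b(|X|)$ on $\R^2$. On the one hand, $\|\Phi\|^2_{L^2(\R^2)}=2\pi\int_0^b\psi^2\,t\dd t$. On the other hand, the substitution $z=\sqrt{b^2-y^2}\sin\varphi$ gives $\int_\R\Phi(y,z)\dd z=\pi u^b(y)$. The Fourier transform of $\Phi$ is thus the radial function with $\hat\Phi(k,0)=\pi\widehat{u^b}(k)$. By Plancherel's theorem:
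\[ \|\Phi\|^2_{L^2(\R^2)}=\frac\pi4\int_\R|k|\,|\widehat{u^b}(k)|^2\dd k=\frac\pi4\iint_{\R^2}\frac{(u^b(y)-u^b(z))^2}{(y-z)^2}\dd y\dd z.\qedhere \]
\end{proof}

For $h\in C^\infty([0,1])$, let:
\[ \psi_h(t)=\frac t{(1+t^2)^2}\,h\Big(\frac{t^2}{1+t^2}\Big),\quad\text{so that}\quad(1+t^2)\,\psi_h(t)\,\omega_1=x_0x_1h(x_0^2). \]
These functions are dense in $\cK$ by the Weierstrass theorem. Let us average $x_0x_1h(x_0^2)$ over the circle $x_0=\sqrt s\cos\tau$, $x'=\sqrt{1-s}\,\omega\cos\tau+\omega'\sin\tau$. The result is $\frac12\omega_1\sqrt{s(1-s)}\,M_{3/2}h(s)$, whence:
\begin{equation}\label{eq:R1h}
p\,R_1\psi_h(p)=\frac{p^2}{2(1+p^2)^{3/2}}\,M_{3/2}h(s).
\end{equation}
The space $\cT$ corresponds to $k=1$ and to the profile $\psi_0:=\psi_{v'}$. Since $M_{3/2}v'=2F'$, assumption \eqref{M} says that:
\[ u_0(p):=p\,R_1\psi_0(p)=\frac{p^2}{(1+p^2)^{3/2}}F'(s)\quad\text{does not vanish on }(0,\infty). \]
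This allows $\psi_0$ to play the part of a ground state.

\begin{lemm}\label{lem:m1}
We have $q_1(\psi)\geq0$ for all $\psi\in\cK$, with equality only if $\psi$ is a multiple of $\psi_0$.
\end{lemm}

\begin{proof}
For $\psi\in\cK$, set $u=pR_1\psi$, $\xi=u/u_0$ and:
\[ \Theta(b)=\frac18\iint_{(-b,b)^2}u_0^b(y)\,u_0^b(z)\,\frac{(\xi^b(y)-\xi^b(z))^2}{(y-z)^2}\dd y\dd z\geq0. \]
We claim that:
\begin{equation}\label{eq:gsr}
q_1(\psi)\geq\int_0^\infty\Theta(b)\,\sigma(b)\dd b.
\end{equation}

Suppose first that $\psi=\psi_h$. By \eqref{eq:R1h}, $\xi$ is a smooth function of $s\in[0,1]$. Lemma~\ref{lem:abel} provides a smooth $\tilde h$ with $M_{3/2}\tilde h=2F'\xi^2$, and $\tilde\psi=\psi_{\tilde h}$ satisfies $pR_1\tilde\psi=\xi^2u_0$. In particular, $(R_1\psi)^2=R_1\psi_0\,R_1\tilde\psi$. Since $q_1=Q_1$, equation \eqref{eq:zeromode} gives $q_1(\psi_0,\tilde\psi)=0$. The terms containing $\beta$ cancel in the difference:
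\[ q_1(\psi)=q_1(\psi)-q_1(\psi_0,\tilde\psi)=\int_0^\infty(\psi^2-\psi_0\tilde\psi)\,\kappa\dd t. \]
We now apply Lemma~\ref{lem:plancherel} to $\psi$, and its polarised form to $(\psi_0,\tilde\psi)$. The elementary identity
\[ (\xi_1a_1-\xi_2a_2)^2-(a_1-a_2)(\xi_1^2a_1-\xi_2^2a_2)=a_1a_2(\xi_1-\xi_2)^2, \]
used with $a_1=u_0^b(y)$ and $a_2=u_0^b(z)$, yields:
\[ \int_0^b(\psi^2-\psi_0\tilde\psi)\,t\dd t=\Theta(b). \]
Hence $q_1(\psi)=\int_0^\infty\Theta'(t)\,t^{-1}\kappa(t)\dd t$, and we integrate by parts. The boundary term at $0$ vanishes because $\Theta(t)=O(t^4)$, and the one at infinity is non-negative. This proves \eqref{eq:gsr} for $\psi_h$.

A general $\psi\in\cK$ is a limit of functions $\psi_h$, and along a subsequence the corresponding $\xi$ converge almost everywhere. Fatou's lemma then gives \eqref{eq:gsr} for $\psi$.

Finally, if $q_1(\psi)=0$, then \eqref{eq:sigma} and \eqref{eq:gsr} force $\xi$ to be equal to a constant $c$ almost everywhere. Thus $R_1(\psi-c\psi_0)=0$ and $\psi=c\psi_0$.
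\end{proof}

\subsection{The higher angular momenta $m\geq3$}\label{sec:higher}

We pass from $m+2$ to $m$ by means of the transformation operator:
\[ U_m\psi=\psi-\frac{2(m+1)}t\,\Psi,\qquad \Psi(t)=t^{-m-1}\int_0^tr^{m+1}\psi(r)\dd r. \]

\begin{lemm}\label{lem:ladder}
For every odd $m\geq1$ and every non-zero $\psi\in\cK$:
\[ R_{m+2}\psi=R_mU_m\psi,\qquad\|U_m\psi\|_\cK<\|\psi\|_\cK. \]
\end{lemm}

\begin{proof}
Let first $\psi\in C_c^\infty((0,\infty))$. Then $\Psi$ vanishes near $0$, is $O(t^{-m-1})$ at infinity, and:
\[ \psi=\Psi'+\frac{m+1}t\Psi,\qquad U_m\psi=\Psi'-\frac{m+1}t\Psi. \]
At the point $t=p\cos\varphi$, the sum-to-product formulae give:
\[ \psi\cos(m+2)\varphi-(U_m\psi)\cos m\varphi=\frac2p\,\frac{\mathrm d}{\mathrm d\varphi}\Big[\Psi(p\cos\varphi)\sin(m+1)\varphi\Big]. \]
The bracket vanishes at $\varphi=0$ and $\varphi=\frac\pi2$, which proves the intertwining relation. Moreover $\psi^2-(U_m\psi)^2=2(m+1)(\Psi^2)'/t$, so an integration by parts gives:
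\begin{equation}\label{eq:contraction}
\|U_m\psi\|_\cK^2+2(m+1)\int_0^\infty\Psi^2\sigma\dd t=\|\psi\|_\cK^2.
\end{equation}
Convergence of $\psi$ in $\cK$ implies pointwise convergence of $\Psi$, so both identities extend to $\cK$ by density. If $\psi\neq0$ then $\Psi\neq0$, and the strict inequality follows from \eqref{eq:sigma} and \eqref{eq:contraction}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Lemma~\ref{lem:ladder} gives $q_{m+2}(\psi)>q_m(U_m\psi)$ for $\psi\neq0$. By Lemma~\ref{lem:m1} and induction, $q_m(\psi)>0$ for all odd $m\geq3$ and $\psi\neq0$. In view of \eqref{eq:Qk} and \eqref{eq:ckk}, the same is true of $Q_k$ for all odd $k\geq3$. Lastly, $Q_1=q_1$ is non-negative and vanishes only on the multiples of $\psi_0$, which give the space $\cT$.
\end{proof}

\subsection{Completeness of products of eigenfunctions}\label{sec:complete}

Let $\theta\in(-\frac\pi2,\frac\pi2)$ be the latitude, so that $x=(\sin\theta,\omega\cos\theta)$. For each $m\geq0$, separation of variables provides real functions $a_{m,j}(\theta)$ and numbers $\lambda_{m,j}$, $j\geq0$, such that:
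\[ H_V(a_{m,j}Y)=\lambda_{m,j}\,a_{m,j}Y\quad\text{for all }Y\in\cH_m. \]
For fixed $m$, the functions $y_j=a_{m,j}\cos^{\frac{n-1}2}\theta$ form an orthonormal basis of $L^2(-\frac\pi2,\frac\pi2)$. They solve an equation
\[ -y_j''+\mathcal V_my_j=\lambda_{m,j}y_j, \]
where $\mathcal V_m$ is smooth on the open interval. Since $V$ is even, each $y_j$ may be taken even or odd.

\begin{prop}\label{prop:complete}
The products $a_{m,j}^2\,YY'$, with $m,j\geq0$ and $Y,Y'\in\cH_m$, span a dense subspace of $L^2_{++}$.
\end{prop}

\begin{proof}
These products belong to $L^2_{++}$. Let $f\in L^2_{++}$ be orthogonal to all of them. Fix $m\geq0$ and $S\in\cH_{2m}$, and consider the even function:
\[ h(\theta)=\int_{\Sp^{n-1}}f(\theta,\omega)S(\omega)\dd\omega. \]
It is enough to prove that $h=0$. The harmonic $S$ is a linear combination of functions $(\zeta\cdot\omega)^{2m}$ with $\zeta\in\C^n$ and $\zeta\cdot\zeta=0$, which are squares of complex harmonics of degree $m$. Hence $\int hy_j^2\dd\theta=0$, and by parity:
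\begin{equation}\label{eq:orth}
\int h(\theta)\,y_j(\theta)\,y_j(-\theta)\dd\theta=0\quad\text{for all }j.
\end{equation}

Fix $0<T<T'<\pi$. For $\rho\in C_c^\infty((0,T))$, consider the smoothed wave kernel:
\[ K(\theta,\theta')=\sum_j\Big(\int\rho(\tau)\cos\big(\tau\sqrt{\lambda_{m,j}}\big)\dd\tau\Big)\,y_j(\theta)\,y_j(\theta'). \]
The coefficients decrease rapidly in $j$. The norms $\|a_{m,j}\|_\infty$ grow polynomially, by elliptic estimates on $\Sp^n$, and $h\cos^{n-1}\theta$ is integrable. We can therefore sum \eqref{eq:orth} to get:
\begin{equation}\label{eq:K}
\int h(\theta)K(\theta,-\theta)\dd\theta=0.
\end{equation}

Waves on $\Sp^n$ propagate at unit speed, so $K(\theta,\theta')=0$ for $|\theta-\theta'|>T$. Next, choose $\tilde{\mathcal V}\in C_c^\infty(\R)$ equal to $\mathcal V_m$ on $[-\frac{T'}2,\frac{T'}2]$. If $\tau\leq T$ and $|\theta+\theta'|<T'-T$, the forward light cone of $(0,\theta')$ meets the backward light cone of $(\tau,\theta)$ only above the interval $(-\frac{T'}2,\frac{T'}2)$. In this backward cone, a wave issued from a neighbourhood of $\theta'$, extended by zero, thus solves the wave equation with potential $\tilde{\mathcal V}$. By uniqueness, $K$ coincides near the antidiagonal with the corresponding kernel for $\tilde L=-\partial_\theta^2+\tilde{\mathcal V}$ on $\R$.

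For this operator, iteration of d'Alembert's formula gives the classical representation (see \cite{LS75}):
\[ \cos\big(\tau\sqrt{\tilde L}\big)\varphi(\theta)=\frac{\varphi(\theta+\tau)+\varphi(\theta-\tau)}2+\int_{\theta-\tau}^{\theta+\tau}N(\tau,\theta,\theta')\varphi(\theta')\dd\theta', \]
with a continuous kernel $N$. Consequently:
\[ K(\theta,-\theta)=\frac12\rho(2|\theta|)+\int_{2|\theta|}^\infty\rho(\tau)N(\tau,\theta,-\theta)\dd\tau. \]
We insert this into \eqref{eq:K}. Since $\rho$ is arbitrary and $h$ is even, we find:
\[ \frac12h\Big(\frac\tau2\Big)+\int_{-\tau/2}^{\tau/2}N(\tau,\theta,-\theta)\,h(\theta)\dd\theta=0\quad\text{for almost every }\tau\in(0,T). \]
This is a homogeneous Volterra equation, and Gr\"onwall's lemma gives $h=0$ on $(-\frac T2,\frac T2)$. It remains to let $T\to\pi$.
\end{proof}

\section{Solution of the inverse problem}\label{sec:inverse}

\subsection{Rigidity at arbitrary coupling}

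We need one more elementary consequence of isospectrality.

\begin{lemm}\label{lem:firstorder}
Let $\phi,\phi'$ be real eigenfunctions of $H_V$ with the same eigenvalue $\lambda$, and let $d$ be the distance from $\lambda$ to the rest of the spectrum. If $W=V+w$ is isospectral to $V$, then:
\[ |\langle w,\phi\phi'\rangle|\leq d^{-1}\|\phi\|_\infty\|\phi'\|_\infty\|w\|^2. \]
\end{lemm}

\begin{proof}
Let $\Pi$ be the orthogonal projector onto $\ker(H_W-\lambda)$. Since $w\phi=(H_W-\lambda)\phi$, we have $\Pi(w\phi)=0$. Since $H_W$ has the spectrum of $H_V$, we also have:
\[ \|(1-\Pi)\phi'\|\leq d^{-1}\|(H_W-\lambda)\phi'\|=d^{-1}\|w\phi'\|. \]
The result follows from $\langle w,\phi\phi'\rangle=\langle w\phi,(1-\Pi)\phi'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that there are potentials $W_i$, isospectral to $V$, which are not rotations of $V$ and satisfy $\|W_i-V\|\to0$. We replace $W_i$ by one of its rotations which is closest to $V$ in $L^2$. Then $w_i=W_i-V$ is non-zero, tends to $0$, and is orthogonal to $\cT$.

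Set $f_i=w_i/\|w_i\|$. After extracting a subsequence, $f_i$ converges weakly to some $f$ with $\|f\|\leq1$ and $f\perp\cT$. Since $R$ is compact, $Rf_i\to Rf$ in $L^2(\cG)$. We may also assume that $Rw_i\to0$ almost everywhere.

By Lemma~\ref{lem:invariants}, identity \eqref{eq:main} applies to $w_i$. We divide it by $\|w_i\|^2$ and pass to the limit, using that $G_v''$ is continuous and bounded on $J$:
\[ 1=\int_\cG\beta\,(Rf)^2. \]
It follows that:
\begin{equation}\label{eq:contradiction}
f\neq0\qquad\text{and}\qquad Q(f)=\|f\|^2-1\leq0.
\end{equation}

Lemma~\ref{lem:firstorder} gives $\langle f_i,a_{m,j}^2YY'\rangle=O(\|w_i\|)$ for each product in Proposition~\ref{prop:complete}. Hence $f$ is orthogonal to all these products, and its component $f_{++}$ vanishes. Therefore:
\[ Q(f)=\|f_{+-}\|^2+\|f_{-+}\|^2+Q(f_{--}). \]
By Proposition~\ref{prop:positive}, the inequality $Q(f)\leq0$ implies $f\in\cT$. As $f\perp\cT$, we get $f=0$, which contradicts \eqref{eq:contradiction}. This proves the existence of $\delta$.

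Let now $(W_r)_{r\in[0,1]}$ be a path of potentials isospectral to $W_0=V$, continuous in the sense of distributions. The norm $\|W_r\|$ is constant by Lemma~\ref{lem:invariants}, so the path is continuous in $L^2$. The set of $r$ for which $W_r$ is a rotation of $V$ is closed, because the orbit of $V$ is compact. It is open by what we have just proved. It is thus the whole interval.
\end{proof}

\subsection{Global uniqueness at weak coupling}

By \eqref{eq:bounds}, the difference $w$ is controlled by the single number $\langle w,x_0^2\rangle$. At weak coupling this number can be estimated from one eigenvalue, provided that the axis is well chosen.

\begin{proof}[Proof of Theorem~\ref{thm:determined}]
Write a potential isospectral to $\varepsilon V$ in the form $\varepsilon W$. By Lemma~\ref{lem:invariants}, $W$ and all its rotations satisfy \eqref{I}. In what follows, the constants $C$ and the smallness conditions on $\varepsilon$ depend only on $V$.

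The first eigenvalues of $-\Delta$ are $0$, $n$ and $2n+2$. For $|\varepsilon|\,\|V\|_\infty\leq\frac12$, the operator $H_{\varepsilon V}$ has exactly $n+1$ eigenvalues in $\Lambda=[n-\frac12,n+\frac12]$, and the others are at distance at least $1$ from $\Lambda$. The same is then true of $H_{\varepsilon W}$.

On odd zonal functions, $n$ is a simple eigenvalue of $-\Delta$, with eigenfunction $x_0$. By perturbation theory and elliptic regularity, $H_{\varepsilon V}$ has an eigenvalue $\lambda\in\Lambda$ with a real, odd, zonal eigenfunction $\phi$ such that:
\[ P_1\phi=x_0,\qquad\|\phi-x_0\|_{C^4}\leq C|\varepsilon|. \]
Along a meridian circle, $\phi^2-x_0^2$ is a smooth function of $\theta$ which is even about $0$ and about $\frac\pi2$. It is therefore a smooth function of $\sin^2\theta$, and:
\begin{equation}\label{eq:phi2}
\phi^2=x_0^2+\chi(x_0^2),\qquad\|\chi\|_{C^2}\leq C\|\phi^2-x_0^2\|_{C^4}\leq C|\varepsilon|.
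\end{equation}

Let $\Pi$ be the spectral projector of $H_{\varepsilon W}$ associated with $\Lambda$. For any linear function $L$, the equality $\|W\|=\|V\|$ gives:
\[ \|(1-\Pi)L\|\leq\|(H_{\varepsilon W}-n)L\|=|\varepsilon|\,\|WL\|\leq|\varepsilon|\,\|V\|\,\|L\|_\infty\leq C|\varepsilon|\,\|L\|. \]
The projectors $\Pi$ and $P_1$ have the same rank, so for small $\varepsilon$:
\[ \|\Pi-P_1\|=\|(1-\Pi)P_1\|\leq\tfrac12. \]
Let $\tilde\phi$ be a real eigenfunction of $H_{\varepsilon W}$ with eigenvalue $\lambda$. Then $P_1\tilde\phi$ is a non-zero linear function. After rotating $W$ and rescaling $\tilde\phi$, we may assume that $P_1\tilde\phi=x_0$.

Set $w=W-V$ and $\eta=\tilde\phi-\phi$. We have:
\begin{equation}\label{eq:eta}
P_1\eta=0,\qquad(H_{\varepsilon W}-\lambda)\eta=-\varepsilon w\phi.
\end{equation}
The first equation gives $\|\Pi\eta\|\leq\frac12\|\eta\|$ and the second gives $\|(1-\Pi)\eta\|\leq|\varepsilon|\,\|w\phi\|$. Hence $\|\eta\|\leq2|\varepsilon|\,\|w\phi\|$. Taking the inner product of the second equation in \eqref{eq:eta} with $\tilde\phi$, we also find $\langle w\phi,\tilde\phi\rangle=0$. Therefore:
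\[ |\langle w,\phi^2\rangle|=|\langle w\phi,\eta\rangle|\leq2|\varepsilon|\,\|w\phi\|^2\leq C|\varepsilon|\,\|w\|^2. \]
We combine this with \eqref{eq:phi2} and the three bounds \eqref{eq:bounds}:
\[ \|Rw\|^2\leq C|\langle w,x_0^2\rangle|\leq C|\langle w,\phi^2\rangle|+C|\langle w,\chi(x_0^2)\rangle|\leq C|\varepsilon|\,\|Rw\|^2. \]
For $|\varepsilon|$ small enough this forces $Rw=0$, and then $w=0$ by the first bound in \eqref{eq:bounds}. The potential we started from is thus a rotation of $\varepsilon V$.
\end{proof}

\end{document}
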